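\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{Stable Centres of Classical Groups over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

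\begin{document}

\begin{abstract}
Kannan and Ryba showed that products of conjugacy classes in the classical groups over $\mathbb F_q$ (with $q$ odd in the orthogonal case) have coefficients that are polynomials in $q^n$. We extend this to every finite ring, in every characteristic, and find the degrees. The coefficients obey a sharp square-root bound exactly when the ring is Frobenius; over a field this halves the earlier degree bounds. For every finite ring, the rational Farahat--Higman algebra of the general linear groups is a polynomial ring. The same statement for symplectic and orthogonal groups is false.
\end{abstract}
\maketitle

\section{Introduction}

Let $G_n$ be a family of general linear, unitary, symplectic or orthogonal groups over a finite ring, and let $G_\infty=\bigcup_n G_n$. For a conjugacy class $\mu$ of $G_\infty$, put $C_\mu(n)=\mu\cap G_n$, and let $X_{\mu,n}\in\mathbb ZG_n$ be the sum of its elements. This paper is about the dependence on $n$ of the coefficients in
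\begin{equation}\label{product}
X_{\mu,n}X_{\nu,n}=\sum_\lambda r_{\mu\nu}^\lambda(n)\,X_{\lambda,n}.
\end{equation}

As an illustration, take $G_n=GL_n(\mathbb Z/p^2)$. Let $Y_i$ be the sum of the matrices $1+pT$, where $T$ has rank $i$ over $\mathbb F_p$. Each $Y_i$ is a sum of class sums, and for all $n$ we have
\[
Y_1^2=p(p+1)\,Y_2+(2p^n-p-2)\,Y_1+\frac{(p^n-1)^2}{p-1}\,Y_0 .
\]
The coefficients are polynomials in $p^n$, and the degree of each is the amount by which the rank has dropped. We will see that this behaviour is general, although the classes of these groups admit no usable classification.

For symmetric groups, Farahat and Higman \cite{FH} proved that the coefficients are polynomials in $n$. Ivanov and Kerov \cite{IK} explained this using partial permutations, and M\'eliot \cite{Mel} developed an analogue of their method for $GL_n(\mathbb F_q)$. The independence of $n$ of the top coefficients was proved by Wan and Wang \cite{WW} for $GL_n(\mathbb F_q)$, by \"Ozden \cite{Ozd} for symplectic groups, and by Wan and Zhou \cite{WZ} for affine groups. The closest work to ours is that of Kannan and Ryba \cite{KR}. They proved polynomiality in $q^n$ for the four classical families over $\mathbb F_q$, with $q$ odd for orthogonal groups, and used it to define an interpolating algebra $\FH$. Their proof relies on formulae for the orders of centralisers, which are not available over rings.

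Our first result (Theorem \ref{main}) is that polynomiality holds over every finite ring. The ring need not be commutative, local or principal, and $2$ need not be invertible. The coefficients are polynomials in $q_1^n,\dots,q_s^n$, where the $q_i$ are the orders of the residue fields, and the theorem gives their exact growth rates. Our second result (Theorem \ref{sqrt}) is that the bound
\begin{equation}\label{root}
r_{\mu\nu}^\lambda(n)=O\Bigl(\sqrt{|C_\mu(n)|\,|C_\nu(n)|\,/\,|C_\lambda(n)|}\Bigr)\qquad(n\to\infty)
\end{equation}
holds for all $\mu,\nu,\lambda$ if and only if the ring is Frobenius, and that it is then attained. Over a field, write $|\mu|$ for the rank of $g-1$ with $g\in\mu$, and put $j=|\mu|+|\nu|-|\lambda|$. The degree bounds compare as follows.
\[
\begin{array}{l|cccc}
 & GL & U & Sp & O\\ \hline
\text{variable} & q^n & (-q)^n & q^{2n} & q^n\\
\text{bound in \cite{KR}} & 2j & 2j & j & 2j\\
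\text{bound proved here} & j & 2\lfloor j/2\rfloor & \lfloor j/2\rfloor & 2\lfloor j/2\rfloor
\end{array}
\]
Our third result (Theorem \ref{free}) is that for $GL_n(A)$, with $A$ any finite ring, the algebra $\FH$ with rational coefficients is a polynomial ring. It has one generator for each indecomposable class. For $A=\mathbb F_q$, Wan and Wang conjectured a statement of this kind with specific generators; we make no claim about those generators. For symplectic and orthogonal groups over rings such as $\mathbb Z/p^2$ with $p$ odd, $\FH$ is not a polynomial ring (Theorem \ref{notfree}). We have not determined whether it is one for unitary groups.

Several ideas come from earlier work. Our conjugacy invariants are built on Wall's form \cite{Wall}, and the inequality behind \eqref{root} is a form of Scott's \cite{Sco}. Section \ref{secfree} uses the variant of Harish-Chandra induction due to Dat \cite{Dat} and Crisp, Meir and Onn \cite{CMO1,CMO2}, and its compatibility with Clifford theory. The induction in that section resembles the reduction process for algebra groups in \cite{Boy}.

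The paper is arranged as follows. Section 2 fixes the groups and the coefficient ring. Section 3 describes conjugacy classes of tuples and counts their elements. Section 4 proves polynomiality and the degree bounds. Section 5 removes $n$ from the general linear algebra by a change of basis, and Section 6 proves that the result is free. Section 7 gives the counterexamples.

\section{Background}

\subsection{Classical Groups over Rings}
Modules are finite right modules unless we say otherwise. Let $R$ be a finite ring with involution $r\mapsto\bar r$, and let $\varepsilon=\pm1$. Let $\Lambda$ be a form parameter \cite{Bak}, that is, an additive subgroup with
\[
\{r-\varepsilon\bar r\}\subseteq\Lambda\subseteq\{r: r=-\varepsilon\bar r\},\qquad r\Lambda\bar r\subseteq\Lambda\quad(r\in R).
\]
For a module $M$, let $\overline M$ be the left module with $r\overline m=\overline{m\bar r}$, and put $(m\otimes\overline{m'})^*=m'\otimes\overline m$. Let $\Gamma(M)$ be the quotient of $M\otimes_R\overline M$ by the subgroup generated by all $y-\varepsilon y^*$ and all $m\ell\otimes\overline m$ with $\ell\in\Lambda$. A homomorphism $b:M\to M'$ induces a map $\Gamma(M)\to\Gamma(M')$, written $y\mapsto byb^*$. When $P$ is projective, $\Gamma(P)$ is the group of quadratic forms on $\Hom(P,R)$ in the sense of \cite{Bak}. When $P=R^d$, its elements are represented by matrices, and $*$ is the conjugate transpose.

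A \emph{space} is a module $V=R^d$ with an element $f\in\Gamma(V)$ such that the matrix $h=f+\varepsilon f^*$ is invertible. Its isometry group is $\{g\in GL(V): gfg^*=f\}$. Isometries preserve the form $\langle v,v'\rangle=v^*h^{-1}v'$. The hyperbolic plane $\mathbb H$ is $R^2$ with $f=\mat0100$.

We fix spaces $V_0$ and $W$, and write $w$ for the rank of $W$. We let $G_n$ be the isometry group of $V_n=V_0\perp W^{\perp n}$, in one of three cases.
\begin{itemize}
\item[(H)] $R,\varepsilon,\Lambda,V_0$ are arbitrary and $W=\mathbb H$. For $R$ commutative with trivial involution, $(\varepsilon,\Lambda)=(-1,R)$ gives symplectic groups, and $(\varepsilon,\Lambda)=(1,0)$ gives orthogonal groups of nonsingular quadratic forms.
\item[(L)] $R=A\times A^{\mathrm{op}}$ with the exchange involution, $\varepsilon=1$, $V_0=0$, and $W=R$ with $f=(1,0)$. Then $G_n=GL_n(A)$.
\item[(U)] $R$ is commutative and local, and the involution is nontrivial on its residue field $\mathbb F_{q^2}$. We take $\varepsilon=1$, $V_0=0$, and $W=R$ with $f+\bar f=1$. Then $G_n=U_n(R)$.
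\end{itemize}
In cases (L) and (U) there is only one form parameter, and $W\perp W\cong\mathbb H$.

\subsection{The Coefficient Ring}
In cases (H) and (L), let $\mathcal D$ be the multiplicative monoid generated by the orders $q_1,\dots,q_s$ of the endomorphism fields of the simple $R$-modules. It contains the order of every module. In case (U), let $\mathcal D$ be generated by $-q$.

Let $\cR$ be the $\mathbb Q$-span of the functions $n\mapsto d^n$ for $d\in\mathcal D$. These functions are linearly independent on every range $n\ge m$. Hence a complex combination of them that is rational on such a range lies in $\cR$. If $R$ (or $A$ in case (L)) is local, then $\cR=\mathbb Q[t]$, where $t=q^n$, or $t=(-q)^n$ in case (U). The \emph{growth rate} of a nonzero element of $\cR$ is the largest $|d|$ that occurs in it.

\section{Conjugacy Classes}

\subsection{Witt's Theorem for Modules}
For a homomorphism $b:V\to M$ from a space to a module, put $\gamma(b)=bfb^*\in\Gamma(M)$. This quantity is additive over orthogonal summands of $V$, and
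\[
\gamma(b+c)=\gamma(b)+\gamma(c)+chb^*.
\]
We regard maps on $V_m$ as maps on $V_n$, for $n\ge m$, by extending them by zero.

\begin{lemma}\label{witt}
If $b,b':V\to M$ are surjective and $\gamma(b)=\gamma(b')$, then $b'=bu$ for an isometry $u$ of $V$.
\end{lemma}
\begin{proof}
Suppose first that $M$ is projective. Then $\phi b\mapsto\phi b'$, for $\phi\in\Hom(M,R)$, is an isometry between two direct summands of the unimodular quadratic space $\Hom(V,R)$. Over a semiperfect ring, every such isometry extends to the whole space \cite{Fir}. This gives $u$.

In general, let $J$ be the radical of $R$, and take a projective cover $P\to M$ with kernel $N\subseteq PJ$. Lift $b,b'$ to maps $\tilde b,\tilde b':V\to P$, which are surjective. Let $\Gamma_i$ be the image of $NJ^i\otimes\overline P$ in $\Gamma(P)$. Then $\Gamma_0$ is the kernel of $\Gamma(P)\to\Gamma(M)$, so it contains $\gamma(\tilde b')-\gamma(\tilde b)$.

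Suppose this difference lies in $\Gamma_i$. Since $\tilde b$ is onto and $h$ is invertible, the difference equals $ch\tilde b^*$ for some $c:V\to NJ^i$. Replacing $\tilde b$ by $\tilde b+c$ changes the difference to $-\gamma(c)$. This lies in $\Gamma_{i+1}$, because $N\subseteq PJ$. As $J$ is nilpotent, we can arrange that $\gamma(\tilde b)=\gamma(\tilde b')$, and the projective case applies.
\end{proof}

\subsection{Types}
Let $\mathbf g=(g_1,\dots,g_k)$ be a tuple in $G_n$. Write $V=V_n$, let $V^{\mathbf g}$ be the common fixed submodule, and let $b:V\to M=V/V^{\mathbf g}$ be the quotient map. Since $\langle v,(g_i-1)v'\rangle=\langle(g_i^{-1}-1)v,v'\rangle$, there are sesquilinear forms $\beta_i$ on $M$ such that
\begin{equation}\label{wall}
\langle v,(g_i-1)v'\rangle=\beta_i(bv,bv').
\end{equation}

\begin{definition}
The \emph{type} of $\mathbf g$ is the isomorphism class $\tau$ of $(M,\beta_1,\dots,\beta_k,x)$, where $x=\gamma(b)$. We write $M_\tau=M$ and $\|\tau\|=|M|$. A \emph{realisation} of $\tau$ in $V_n$ is any surjection $b:V_n\to M$ with $\gamma(b)=x$.
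\end{definition}

The type is unchanged by conjugation and by the inclusion $G_n\subseteq G_{n+1}$. There are only finitely many types with given $k$ and $\|\tau\|$.

\begin{proposition}\label{types}
Let $\tau$ be the type of a tuple in $G_\infty$. Every realisation $b$ of $\tau$ in $V_n$ defines, by \eqref{wall}, a tuple $\mathbf g(b)$ in $G_n$ of type $\tau$. Each tuple of type $\tau$ in $G_n$ arises from exactly $|\Aut\tau|$ realisations, and any two such tuples are conjugate in $G_n$.
\end{proposition}
\begin{proof}
Equation \eqref{wall} defines a tuple $\mathbf g(b)$ of endomorphisms, and $\mathbf g(bu)=u^{-1}\mathbf g(b)u$ for every isometry $u$. By hypothesis, some realisation $b_0$ gives a tuple of isometries with fixed submodule $\ker b_0$. By Lemma \ref{witt}, $b=b_0u$ in a large enough $V_{n'}$. So $\mathbf g(b)$ consists of isometries, has fixed submodule $\ker b$, and has type $\tau$.

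The realisations that give a fixed tuple correspond to the isomorphisms from its type to $\tau$. The last claim is Lemma \ref{witt} for $V_n$.
\end{proof}

In particular, the classes of $G_\infty$ are the types of single elements, and $C_\mu(n)$ is either empty or a class of $G_n$.

\subsection{Counting Realisations}
For a character $\psi$ of $\Gamma(M)$ and a submodule $K\subseteq M$, put
\[
S(\psi,K)=\sum_{c:W\to K}\psi(\gamma(c)).
\]

\begin{lemma}\label{gauss}
We have $S(\psi,K)\in\mathcal D$. For symplectic groups over a local ring, $S(\psi,K)$ is a power of $q^2$.
\end{lemma}
\begin{proof}
In case (H), the sum is $\sum_{m,m'\in K}\psi(m\otimes\overline{m'})=|K|\,|K_\psi|$. Here $K_\psi$ is the submodule of those $m'\in K$ with $\psi(m\otimes\overline{m'})=1$ for all $m\in K$. Case (L) is the same, with $m$ and $m'$ in the two components of $K$.

In the symplectic case, the pairing on $K/K_\psi$ is nondegenerate and trivial on each cyclic submodule. Passing repeatedly to $N^\perp/N$ for a simple submodule $N$ shows that $K/K_\psi$ has even length.

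In case (U), the isomorphism $W\perp W\cong\mathbb H$ gives $S(\psi,K)^2=|K|\,|K_\psi|$, so $S(\psi,K)=\pm q^a$ for some $a$. An element $z\in R^\times$ of order $q+1$ satisfies $z\bar z=1$. The group it generates preserves $\gamma$ and acts freely on $K\setminus\{0\}$. Hence $S(\psi,K)\equiv1\pmod{q+1}$, which forces $S(\psi,K)=(-q)^a$.
\end{proof}

\begin{proposition}\label{count}
Let $\pi:M\to M'$ be a surjection with kernel $K$. Fix $x\in\Gamma(M)$ and $b':V_m\to M'$. For $n\ge m$, let $L(n)$ be the number of surjections $b:V_n\to M$ with $\pi b=b'$ and $\gamma(b)=x$. Then $L$ agrees with an element of $\cR$ for all $n\ge m$. If it is nonzero, its growth rate is $|K|^w$.
\end{proposition}
\begin{proof}
A lift of $b'$ consists of a lift $b_0$ on $V_m$ together with $n-m$ maps $W\to K$. Apply M\"obius inversion over the submodules $N\subseteq M$, and Fourier inversion on $\Gamma(M)$. This gives
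\[
L(n)=\frac1{|\Gamma(M)|}\sum_{N}\sum_\psi\ \sum_{\substack{b_0:V_m\to N\\ \pi b_0=b'}}
\text{M\"ob}(N,M)\,\psi(\gamma(b_0)-x)\,S(\psi,K\cap N)^{n-m}.
\]
The first claim now follows from Lemma \ref{gauss}.

Clearly $L(n)\le|\Hom(V_n,K)|$, so the growth rate is at most $|K|^w$. Suppose that $L(n_0)>0$. A solution on $V_{n_0}$ can be extended by any maps $c_1,\dots,c_i:W\to K$ with $\sum\gamma(c_l)=0$. For even $i$, the number of such extensions is
\[
|\Gamma(M)|^{-1}\sum_\psi S(\psi,K)^i\ \ge\ |\Gamma(M)|^{-1}|K|^{wi}.\qedhere
\]
\end{proof}

Taking $M'=0$, we see that $|C_\mu(n)|$ is an element of $\cR$ with growth rate $\|\mu\|^w$.

\section{Stable Centres for the Classical Groups}

\subsection{Polynomiality}
Let $T_{\mu\nu}^\lambda$ be the set of types of pairs $(g_1,g_2)$ with $g_1\in\mu$, $g_2\in\nu$ and $g_1g_2\in\lambda$. Each $\tau\in T_{\mu\nu}^\lambda$ satisfies $\|\lambda\|\le\|\tau\|\le\|\mu\|\|\nu\|$. So for given $\mu,\nu$, only finitely many $\lambda$ and $\tau$ occur.

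\begin{theorem}\label{main}
In each of the cases (H), (L) and (U), there are unique $r_{\mu\nu}^\lambda\in\cR$ such that \eqref{product} holds for every $n\ge0$. If $T_{\mu\nu}^\lambda$ is empty, then $r_{\mu\nu}^\lambda=0$. Otherwise its growth rate is
\[
\max_{\tau\in T_{\mu\nu}^\lambda}\bigl(\|\tau\|/\|\lambda\|\bigr)^w .
\]
For symplectic groups over a local ring, $r_{\mu\nu}^\lambda$ is a polynomial in $q^{2n}$.
\end{theorem}
\begin{proof}
Let $m$ be least such that $C_\lambda(m)$ is nonempty. The coefficient of $X_{\lambda,n}$ matters only for $n\ge m$, and its values there determine an element of $\cR$. Fix a realisation $b'$ of $\lambda$ in $V_m$.

Let $\tau\in T_{\mu\nu}^\lambda$. For a pair of type $\tau$, the inclusion $V^{(g_1,g_2)}\subseteq V^{g_1g_2}$ gives a surjection $\pi:M_\tau\to M_\lambda$. The map $b\mapsto\pi b$ takes realisations of $\tau$ to realisations of $\lambda$. By Lemma \ref{witt}, all its fibres have the same size $L_\tau(n)$ as the fibre over $b'$.

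By Proposition \ref{types}, the number of pairs of type $\tau$ in $G_n$ is therefore $|C_\lambda(n)|\,L_\tau(n)\,|\Aut\lambda|/|\Aut\tau|$. Their products are evenly distributed over the class $C_\lambda(n)$. Hence
\[
r_{\mu\nu}^\lambda(n)=\sum_{\tau\in T_{\mu\nu}^\lambda}\frac{|\Aut\lambda|}{|\Aut\tau|}\,L_\tau(n)\qquad(n\ge m).
\]
Each $L_\tau$ is nonnegative and not identically zero. Proposition \ref{count} and Lemma \ref{gauss} finish the proof.
\end{proof}

In particular, if $\|\lambda\|=\|\mu\|\|\nu\|$ then $r_{\mu\nu}^\lambda$ is constant, over any finite ring.

\begin{definition}
The \emph{Farahat--Higman algebra} $\FH$ is the free $\cR$-module with basis $X_\mu$ and structure constants $r_{\mu\nu}^\lambda$.
\end{definition}

Evaluation at $n$ is a surjective homomorphism $\FH\to Z(\mathbb QG_n)$. An element of $\FH$ is determined by its evaluations at large $n$, so $\FH$ is associative, commutative and unital.

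\begin{remark}
Suppose that $\cR=\mathbb Q[t]$ with $t=q^n$, and that $r\in\cR$ is an integer for all $n\ge m$. The polynomials $\prod_{i<k}(t-q^i)/(q^k-q^i)$ have a unitriangular integer matrix of values at $t=1,q,q^2,\dots$. So $r(q^mt)$ is an integer combination of them. Thus the structure constants lie in the ring of quantum integer-valued polynomials of \cite{HH}, with $q$ specialised. In particular, it is unnecessary to invert $2$ for orthogonal groups, as is done in \cite{KR}.
\end{remark}

\begin{remark}
Polynomiality also holds for the groups $\{g\in G_n:b_\circ g=b_\circ\}$, for any fixed $b_\circ:V_m\to M_\circ$ and $n\ge m$. Replace $V^{\mathbf g}$ by $V^{\mathbf g}\cap\ker b_\circ$, add the induced map $M\to M_\circ$ to the type, and require realisations to lift $b_\circ$. The isometry given by Lemma \ref{witt} then preserves $b_\circ$, and the rest of the argument is unchanged. This covers affine groups. It also covers the stabiliser of a nonsingular vector in $O_{2n+2}$, which takes the place of $O_{2n+1}$ when $2$ is not invertible.
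\end{remark}

\subsection{Degrees}
A finite ring $R$ is \emph{Frobenius} if and only if it is isomorphic, as a right module, to $\widehat R=\Hom_{\mathbb Z}(R,\mathbb C^\times)$. This condition is left-right symmetric \cite{Woo}, so $A\times A^{\mathrm{op}}$ is Frobenius exactly when $A$ is. Fields, the rings $\mathbb Z/k$, and group algebras of finite groups over these are Frobenius.

\begin{theorem}\label{sqrt}
The bound \eqref{root} holds for all $\mu,\nu,\lambda$ if and only if $R$ is Frobenius. In that case, the two sides have the same order of growth whenever $\mu,\nu,\lambda$ are the classes of
\[
\alpha\oplus\kappa\oplus1,\qquad 1\oplus\kappa^{-1}\oplus\alpha',\qquad \alpha\oplus1\oplus\alpha',
\]
for isometries $\alpha,\kappa,\alpha'$ of three orthogonal summands.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, the bound \eqref{root} is equivalent to
\begin{equation}\label{scott}
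\|\tau\|^2\le\|\mu\|\,\|\nu\|\,\|\lambda\|\qquad(\tau\in T_{\mu\nu}^\lambda).
\end{equation}
For the displayed triple, both sides of \eqref{scott} equal $(\|\alpha\|\|\kappa\|\|\alpha'\|)^2$.

Suppose that $R$ is Frobenius, so that $|\Hom(E,R)|=|E|$ for every module $E$. Let $(g_1,g_2)$ have type $\tau$, and put $E_i=(g_i-1)V$ and $F=V^{(g_1,g_2)}$. The map $v\mapsto(g_2-1)v=(g_1^{-1}-1)v$ embeds $V^{g_1g_2}/F$ in $E_1\cap E_2$. The map $v\mapsto\langle v,-\rangle$ embeds $V/F$ in $\Hom(E_1+E_2,R)$. Therefore
\[
\frac{\|\tau\|}{\|\lambda\|}\cdot\|\tau\|\le|E_1\cap E_2|\,|E_1+E_2|=|E_1|\,|E_2|=\|\mu\|\,\|\nu\|.
\]

Conversely, assume \eqref{scott}. Let $D$ be an $l\times l$ matrix over $R$ whose column span has order $c$ and whose row span has order $c'$. Take the elements
\[
g_1=\begin{pmatrix}1&D&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
g_2=\begin{pmatrix}1&0&D\\0&1&0\\0&0&1\end{pmatrix}
\]
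of $GL_{3l}(R)$, acting on $\mathbb H^{\perp 3l}$ by $g\mapsto\diag(g,(g^*)^{-1})$. Then $\|\mu\|=\|\nu\|=\|\lambda\|=cc'$ and $\|\tau\|=c^2c'$, so $c\le c'$. Applying this to $D^*$ gives $c=c'$.

Now let the first row of $D$ generate a maximal right ideal $\mathfrak a$, and let the other rows be zero. Then $c=|\mathfrak a|$ and $c'=|R|/|\Hom(R/\mathfrak a,R)|$. Hence $|\Hom(S,R)|=|S|=|\Hom(S,\widehat R)|$ for every simple module $S$. It follows, as in \cite{Hon}, that $R$ and $\widehat R$ have isomorphic socles. Since $\widehat R$ is injective, $R$ embeds in it, and the two have the same order.
\end{proof}

\begin{corollary}
Let $R$ (or $A$ in case (L)) be a local Frobenius ring. For $g\in\mu$, let $|\mu|$ be the composition length of the image of $g-1$ on the natural module. Then the degree of $r_{\mu\nu}^\lambda$ is bounded as in the last row of the table in Section 1. Over a field, each bound is attained for every even $j$.
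\end{corollary}
\begin{proof}
In cases (L) and (U) we have $w=1$ and $\|\mu\|=q^{2|\mu|}$; for (L) this uses $c=c'$. So \eqref{scott} gives $\|\tau\|/\|\lambda\|\le q^j$, and in case (U) the left side is a power of $q^2$. For symplectic and orthogonal groups we have $w=2$ and $\|\mu\|=q^{|\mu|}$, so $\|\tau\|/\|\lambda\|\le q^{\lfloor j/2\rfloor}$. Now apply Theorem \ref{main}. For the last claim, take $\kappa$ to be a direct sum of $j/2$ reflections or transvections.
\end{proof}

\section{General Linear Groups}

\subsection{An Algebra Independent of $n$}
\begin{definition}
A \emph{crossed pair} $(\cC,I)$ consists of the following data.
\begin{itemize}
\item An additive category $\cC$ with finite Hom groups, in which idempotents split. The Krull--Schmidt theorem then holds in $\cC$.
\item A $\cC$-bimodule $I$, with all groups $I(N_1,N_2)$ finite.
\item A bimodule map $\partial:I\to\Hom_{\cC}$ such that $\partial(x)y=x\partial(y)$. We write $xy$ for this product.
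\end{itemize}
\end{definition}

Let $G(N)$ be the group of invertible formal expressions $1+x$ with $x\in I(N,N)$. The group $\Aut N$ acts on $G(N)$ by conjugation, and $1+\partial x$ acts as the inner automorphism given by $1+x$.

Given a decomposition $N=N_1\oplus\dots\oplus N_k$, we write $G^+$, $G^-$ and $G^0$ for the block upper unitriangular, lower unitriangular and diagonal subgroups of $G=G(N)$. We use the same notation for subgroups and quotients of $G$. For a subgroup $H$, let $\widehat H$ be the sum of its elements, and put $e_H=\widehat H/|H|$.

Let $\cB$ be the direct sum, over isomorphism classes $N$, of the spaces of coinvariants $\cB_N=\mathbb Q[G(N)]_{\Aut N}$. For $y_i\in\mathbb Q[G(N_i)]$, define
\[
y_1\cdot y_2=\widehat G^-\,(y_1\otimes y_2)\,\widehat G^+\ \in\ \cB_{N_1\oplus N_2}.
\]
This product is associative, since both bracketings of a triple product give the same formula with three blocks. It is commutative, since $y_1\otimes y_2$ commutes with $\widehat G^\pm$, and factors can be rotated cyclically in the coinvariants.

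\subsection{The Change of Basis}
Now consider case (L). A \emph{pairing} is a triple $N=(M,M',\beta)$, where $M$ is a finite right $A$-module, $M'$ is a finite left $A$-module, and $\beta:M'\times M\to A$ is bilinear with both kernels zero. A morphism $N_1\to N_2$ is a pair of adjoint maps $M_1\to M_2$ and $M_2'\to M_1'$. This defines $\cC$. We obtain a crossed pair by setting
\[
I(N_1,N_2)=M_2\otimes_AM_1',\qquad \partial(m\otimes m')=\bigl(m\beta(m',-),\ \beta(-,m)m'\bigr).
\]

Regard $A^n$, paired with its dual, as an object of $\cC$, so that $G(A^n)=GL_n(A)$. An element $b\in I(A^n,N)$ is a row $(b_i)$ of elements of $M$, and $a\in I(N,A^n)$ is a column $(a_i)$ of elements of $M'$. We have
\[
ab=(\beta(a_i,b_j))\in M_n(A),\qquad ba=\sum_i b_i\otimes a_i\in I(N,N),
\]
and $1+ab$ is invertible exactly when $1+ba$ is. We say that $(a,b)$ \emph{generates} $N$ if the $b_i$ generate $M$ and the $a_i$ generate $M'$. In the language of Section 3, $(M,M')$ is an $R$-module with $\Gamma=M\otimes_AM'$. A pair $(a,b)$ is a map from $V_n$ to this module, and its invariant $\gamma$ is $ba$.

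\begin{lemma}\label{glclasses}
The classes of $GL_\infty(A)$ correspond to the isomorphism classes of pairs $(N,u)$ with $u\in G(N)$. The elements of $C_{(N,u)}(n)$ are the matrices $1+ab$, where $(a,b)$ generates $N$ and $1+ba=u$. Each arises $|\Aut(N,u)|$ times.
\end{lemma}
\begin{proof}
Given $g\in G_n$, let $b_j$ be the columns and $a_i$ the rows of $g-1$. Let $M$ and $M'$ be their spans, and put $\beta(\phi(g-1),(g-1)v)=\phi(g-1)v$. Then $g=1+ab$.

Conversely, suppose that $(a,b)$ generates some pairing $N$. By nondegeneracy there is a unique isomorphism from $N$ to the pairing just attached to $1+ab$ that matches the generators. By Lemma \ref{witt}, generating pairs with a given value of $ba$ form at most one orbit under $(a,b)\mapsto(k^{-1}a,bk)$, $k\in G_n$. Every value occurs for large $n$, since we may append terms $m\otimes0$ and $0\otimes m'$.
\end{proof}

\begin{theorem}\label{constant}
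For $GL_n(A)$, there is an isomorphism of $\cR$-algebras $\cR\otimes_{\mathbb Q}\cB\cong\FH$. It sends $u\in G(N)$ to the element $F_{N,u}$ whose evaluation at $n$ is
\[
F_{N,u}(n)=\sum_{(a,b):\ 1+ba=u}(1+ab).
\]
\end{theorem}
\begin{proof}
Group the terms according to the submodules $M_0,M_0'$ generated by the $b_i$ and the $a_i$, and according to $x_0=\sum b_i\otimes a_i\in M_0\otimes M_0'$. Let $N_0$ be the pairing obtained from $(M_0,M_0')$ by factoring out the two kernels of $\beta$. Let $u_0\in G(N_0)$ be the image of $1+x_0$.

Apply Proposition \ref{count} to the quotient map from $(M_0,M_0')$ to $N_0$. With Lemma \ref{glclasses}, it shows that this group of terms is a multiple of $X_{(N_0,u_0),n}$ by an element of $\cR$. Thus $F_{N,u}$ lies in $\FH$. It equals $|\Aut(N,u)|\,X_{(N,u)}$ plus terms with smaller $|M||M'|$. Hence the $F_{N,u}$ form an $\cR$-basis.

Next, $(1+a_1b_1)(1+a_2b_2)=1+ab$, where $a=(a_1,\ (1+a_1b_1)a_2)$ and $b=\binom{b_1}{b_2}$. Writing $u_i=1+b_ia_i$, we compute
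\[
1+ba=\begin{pmatrix}1&0\\ b_2a_1u_1^{-1}&1\end{pmatrix}
\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}
\begin{pmatrix}1&b_1a_2\\0&1\end{pmatrix}.
\]
Such factorisations are unique. So for fixed $u_1,u_2$, this substitution is a bijection onto the pairs $(a,b)$ for $N_1\oplus N_2$ with $1+ba\in G^-\diag(u_1,u_2)G^+$. This shows that the map is multiplicative.
\end{proof}

\section{Stable Centres for General Linear Groups}\label{secfree}

We now prove that $\cB$ is a polynomial ring. Clifford theory will replace a crossed pair by a simpler one without changing the algebra, until only general linear groups over fields remain. Representations are complex, and $e_\sigma$ is the central idempotent attached to an irreducible representation $\sigma$.

\subsection{Sums of Characters}
Let $(\cC,I)$ be a crossed pair. We call a sub-bimodule $Y\subseteq I$ \emph{nilpotent} if each ring $Y(N,N)$ is nilpotent. Put $K=K(N)=1+Y(N,N)$. For any decomposition of $N$, Gaussian elimination shows that multiplication $K^-\times K^0\times K^+\to K$ is bijective. The next lemma is contained in \cite{CMO1}; we include its short proof.

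\begin{lemma}\label{iwahori}
For each $\theta\in\Irr K^0$ there is a unique $\sigma\in\Irr K$ with $\sigma^{K^+}\cong\sigma^{K^-}\cong\theta$. Every irreducible $\sigma$ for which both invariant spaces are nonzero arises in this way. Moreover, $e_{K^-}:\sigma^{K^+}\to\sigma^{K^-}$ is bijective, and
\[
e_{K^-}e_\theta e_{K^+}=e_{K^-}e_\sigma e_{K^+}.
\]
\end{lemma}
\begin{proof}
The map $l\mapsto e_{K^-}le_{K^+}$ is an isomorphism of $K^0$-bimodules from $\mathbb CK^0=\bigoplus_\theta\End\theta$ onto
\[
e_{K^-}\mathbb CKe_{K^+}=\bigoplus_\sigma\Hom(\sigma^{K^+},\sigma^{K^-}).
\]
Comparing multiplicities gives the first two claims. The element $e_{K^-}e_{K^+}$ generates this bimodule, so it is nonzero on each such $\sigma$. Schur's lemma then gives the bijectivity. The identity can now be checked on each irreducible representation of $K$.
\end{proof}

If $\theta=\sigma_1\otimes\dots\otimes\sigma_k$, we write $\sigma=\sigma_1\boxplus\dots\boxplus\sigma_k$. By the lemma, $\boxplus$ is commutative, injective in each variable, and compatible with isomorphisms of objects. Taking invariants in stages shows that it is associative. We record two further consequences.

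First, if $y\in e_\theta\mathbb CG^0$, then in $\mathbb CG$ we have
\begin{equation}\label{insert}
\widehat G^-y\,\widehat G^+=\widehat G^-e_\sigma y\,\widehat G^+ .
\end{equation}
Indeed, $\widehat G^\pm$ absorbs $e_{K^\pm}$, and $y$ commutes with $e_{K^+}$.

Second, a lower unitriangular automorphism $g$ normalises $K^-$ and acts trivially on $K^-K^0/K^-$. So the conjugate ${}^g\sigma$ again has $K^-$-invariants $\theta$. Hence
\begin{equation}\label{recognise}
{}^g\sigma=\sigma\iff({}^g\sigma)^{K^+}\ne0 .
\end{equation}
The same holds with the signs exchanged.

\begin{lemma}\label{identity}
For $\sigma\in\Irr K(N)$, the automorphism $E=\mat1011$ of $N\oplus N$ fixes $\sigma\boxplus\sigma$.
\end{lemma}
\begin{proof}
The group $H=EK^+E^{-1}$ consists of the matrices $\mat{1-x}{x}{-x}{1+x}$ with $x\in Y(N,N)$. The $K^0$-component of such a matrix is $\diag(1-x,(1-x)^{-1})$. Therefore
\[
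e_{K^-}e_He_{K^+}=\Bigl(\frac1{|K(N)|}\sum_{k\in K(N)}k\otimes k^{-1}\Bigr)e_{K^-}e_{K^+}.
\]
The sum in brackets has trace $1$ on $\sigma\otimes\sigma$, so the right side acts nontrivially on $\sigma\boxplus\sigma$. Thus $\sigma\boxplus\sigma$ has nonzero $H$-invariants, and \eqref{recognise} applies.
\end{proof}

\subsection{Systems and Their Reduction}
\begin{definition}
Fix a prime $p$. A \emph{system} $(\cC,I,Z,\zeta)$ consists of the following data.
\begin{itemize}
\item A crossed pair in which all $\Hom(N_1,N_2)$ and all $I(N_1,N_2)$ are $p$-groups.
\item A nilpotent sub-bimodule $Z\subseteq I$.
\item Characters $\zeta_N\in\Irr(1+Z(N,N))$ that are preserved by all isomorphisms of $\cC$, and that satisfy $\zeta_{N_1\oplus N_2}=\zeta_{N_1}\boxplus\zeta_{N_2}$.
\end{itemize}
\end{definition}

The idempotent $e_{\zeta_N}$ is central in $\mathbb CG(N)$. By \eqref{insert},
\[
\cB(\zeta)=\bigoplus_N\bigl(\mathbb CG(N)e_{\zeta_N}\bigr)_{\Aut N}
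\]
is a subalgebra of $\mathbb C\otimes\cB$.

\begin{proposition}\label{reduce}
Let $(\cC,I,Z,\zeta)$ be a system, and let $Y\supseteq Z$ be a sub-bimodule with $Y^2\subseteq Z$. Then there is a system $(\cE,I',Y,\zeta')$ whose objects are the pairs $X=(N,\sigma)$, with $\sigma\in\Irr(1+Y(N,N))$ lying over $\zeta_N$. It satisfies $I'(X,X)\subseteq I(N,N)$. There is an algebra isomorphism $\cB(\zeta')\to\cB(\zeta)$ that maps degree $X$ into degree $N$.
\end{proposition}
\begin{proof}
Write $K(N)=1+Y(N,N)$. If each $\sigma_i$ lies over $\zeta_{N_i}$, then $\sigma_1\boxplus\sigma_2$ lies over $\zeta_{N_1\oplus N_2}$. To see this, apply \eqref{insert} to the subgroup $1+Z$ of $K$, with $y=e_{\sigma_1\otimes\sigma_2}$. The left side acts nontrivially on $\sigma_1\boxplus\sigma_2$, so $e_{\zeta_{N_1\oplus N_2}}$ does too.

\emph{Step 1: the category.} Define a morphism $(N_1,\sigma_1)\to(N_2,\sigma_2)$ in $\cE$ to be a map $f:N_1\to N_2$ such that $E(f)=\mat10f1$ fixes $\sigma_1\boxplus\sigma_2$. These maps form an additive group, and identities are morphisms by Lemma \ref{identity}.

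Suppose that $f:X_1\to X_2$ and $f':X_2\to X_3$ are morphisms. The corresponding elementary matrices fix $\sigma_1\boxplus\sigma_2\boxplus\sigma_3$, and so does their commutator $E(f'f)$. Injectivity of $\boxplus$ then shows that $f'f$ is a morphism. By Lemma \ref{identity}, the inclusions and projections for $(N_1\oplus N_2,\sigma_1\boxplus\sigma_2)$ are morphisms. So $\cE$ is additive.

An isomorphism $f$ of $\cC$ is an isomorphism of $\cE$ exactly when it carries $\sigma_1$ to $\sigma_2$. One direction is Lemma \ref{identity}. For the other, the product of elementary matrices
\[
\begin{pmatrix}1&0\\f&1\end{pmatrix}\begin{pmatrix}1&-f^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\f&1\end{pmatrix}=\begin{pmatrix}0&-f^{-1}\\f&0\end{pmatrix}
\]
fixes $\sigma_1\boxplus\sigma_2$, and we use injectivity again.

\emph{Step 2: idempotents split.} The quotient of $K(N)$ by $1+Z(N,N)$ is the abelian group $(Y/Z)(N,N)$. Write its character group $\Xi(N)$ additively, as a bimodule over $\End N$ by $(f\xi f')(x)=\xi(f'xf)$. The characters of $K(N)$ over $\zeta_N$ form a single orbit under twisting by $\Xi(N)$. So they have a common stabiliser $S(N)\subseteq\Xi(N)$, and it is invariant under $\Aut N$. Twisting the summands of $\sigma_1\boxplus\sigma_2$ by $\xi_1$ and $\xi_2$ twists the sum by $\diag(\xi_1,\xi_2)$.

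Let $\pi$ be an idempotent endomorphism of $(N,\sigma)$. Write $N=N_1\oplus N_2$, with $\pi$ the projection onto $N_1$. We can write $\sigma=\sigma_0\otimes\xi$ with $\sigma_0=\sigma_1\boxplus\sigma_2$. After absorbing the diagonal blocks of $\xi$ into $\sigma_0$, we have $\xi=\xi_++\xi_-$, where $\xi_+=\pi\xi(1-\pi)$ and $\xi_-=(1-\pi)\xi\pi$.

By Step 1, $\pi$ is also an endomorphism of $(N,\sigma_0)$. So $E(\pi)$ fixes both $\sigma_0\boxplus\sigma_0$ and its twist by $\diag(\xi,\xi)$. This means that
\[
\begin{pmatrix}0&0\\ \eta&0\end{pmatrix}\in S(N\oplus N),\qquad\text{where }\eta=\pi\xi-\xi\pi=\xi_+-\xi_- .
\]
Conjugating by $\mat1\pi01$ and subtracting gives $\diag(\xi_+,\xi_-)\in S(N\oplus N)$. By injectivity of $\boxplus$, both $\xi_+$ and $\xi_-$ fix $\sigma_0$. Hence $\sigma=\sigma_0$, and $\pi$ splits.

\emph{Step 3: the system.} Let $I'$ consist of the $x\in I$ for which $\partial x$ is a morphism of $\cE$. It contains $Y$, since inner automorphisms fix characters. Put $\zeta'_{(N,\sigma)}=\sigma$. By Steps 1 and 2, this is a system. The groups $G(X)$ and $\Aut X$ are the stabilisers of $\sigma$ in $G(N)$ and $\Aut N$.

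\emph{Step 4: the algebra.} We have $\mathbb CG(N)e_{\zeta_N}=\bigoplus_{\sigma,\sigma'}e_\sigma\mathbb CG(N)e_{\sigma'}$. The terms with $\sigma\ne\sigma'$ vanish in the coinvariants. The remaining terms are the spaces $\mathbb CG(X)e_\sigma$, and $\Aut N$ permutes them. So inclusion induces a linear isomorphism $\cB(\zeta')\to\cB(\zeta)$.

Let $y_i\in\mathbb CG(X_i)e_{\sigma_i}$, and put $y=y_1\otimes y_2$ and $\sigma=\sigma_1\boxplus\sigma_2$. Then $y$ commutes with $e_\sigma$. By \eqref{insert}, the product $y_1\cdot y_2$ in $\cB(\zeta)$ is the class of $e_\sigma\widehat G^+\widehat G^-e_\sigma y$.

For $u\in G^+$ and $v\in G^-$, the element $e_\sigma uve_\sigma$ vanishes unless ${}^v\sigma={}^{u^{-1}}\sigma$. In that case ${}^v\sigma$ has nonzero $K^+$-invariants, so by \eqref{recognise} both $u$ and $v$ fix $\sigma$. We may therefore replace $G^\pm$ by $G(X_1\oplus X_2)^\pm$. This gives the product in $\cB(\zeta')$.
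\end{proof}

\subsection{The Last Step of the Reduction}
Let $B$ be one of our graded algebras, and let $B_+$ be the sum of its parts of nonzero degree. We say that $B$ is \emph{free in degree $N$} if
\[
\dim B_N=\dim\mathrm{Sym}(B_+/B_+^2)_N .
\]
This condition involves only the summands of $N$, and it is unaffected by extension of scalars. If it holds for all $N$, then $B$ is a polynomial ring on homogeneous lifts of a basis of $B_+/B_+^2$.

Put $\cJ=\partial^{-1}(\operatorname{rad}\cC)$, which contains $Z$. In this subsection we assume that $Z=\cJ$, and we write $K(N)=1+Z(N,N)$. Then $I/Z$ is an ideal of the semisimple category $\cC/\operatorname{rad}\cC$. Call an indecomposable object $P$ \emph{active} if its identity lies in this ideal. Let $\mathbb F_P$ be the residue field of $\End P$, and let $m_P$ be the multiplicity of $P$ in $N$. Then
\[
\bar G(N):=G(N)/K(N)=\prod_{P\text{ active}}GL_{m_P}(\mathbb F_P),
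\]
and $\Aut N$ acts on this group by inner automorphisms.

\begin{lemma}\label{extend}
Fix an object $N_0$. For the summands $N$ of $N_0$, there are extensions $\tilde\zeta_N$ of $\zeta_N$ to $G(N)$, preserved by isomorphisms, with the following property. If $N=N_1\oplus N_2$, then $G^\pm$ acts trivially on $\tilde\zeta_N^{K^\pm}$, and this space is $\tilde\zeta_{N_1}\otimes\tilde\zeta_{N_2}$ as a $G^0$-module.
\end{lemma}
\begin{proof}
Enlarge $N_0$ so that all its nonzero multiplicities are at least $5$. Then $\prod SL_{m_P}(\mathbb F_P)$ is perfect and has trivial Schur multiplier \cite{Ste}. So $\zeta=\zeta_{N_0}$ extends to its preimage, which contains a Sylow $p$-subgroup of $G(N_0)$. Since $K(N_0)$ is a $p$-group, $\zeta$ also extends to the preimages of the other Sylow subgroups of $\bar G(N_0)$. Hence it extends to $G(N_0)$; see \cite[11.7, 8.16, 11.31]{Isa}.

The extensions differ by linear characters of $\bar G(N_0)$, and these form a group of order prime to $p$. Since $\zeta(1)$ is a power of $p$, exactly one extension $\tilde\zeta$ has determinant of $p$-power order. By uniqueness, it is invariant under $\Aut N_0$.

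Let $N_0=N\oplus N'$. The group $G^+$ acts on $\tilde\zeta^{K^+}$, and this action commutes with the irreducible action of $K^0$. So $G^+$ acts through a $\bar G^0$-invariant linear character of $\bar G^+$. Each nonzero factor of $\bar G^+$ is a space of $a\times b$ matrices with $a+b\ge5$, so this character is trivial.

Define $\tilde\zeta_N$ to be the first tensor factor of the irreducible $G(N)\times G(N')$-module $\tilde\zeta^{K^+}$. By the Krull--Schmidt theorem, an isomorphism between summands extends to an automorphism of $N_0$ that matches the chosen complements. So $\tilde\zeta_N$ is well defined and is preserved by isomorphisms.

Now let $N=N_1\oplus N_2$, and let $T$ be the space of $K^+$-invariants of $\tilde\zeta$ for the three-block decomposition $N_1\oplus N_2\oplus N'$. As a module for $G(N)^0G(N)^+$, the space $T$ is a multiple of $\tilde\zeta_N^{K(N)^+}$. It is also contained in the invariants for the decomposition $N_1\oplus(N_2\oplus N')$. Therefore $G(N)^+$ acts trivially on $T$, and $G(N_1)$ acts by a multiple of $\tilde\zeta_{N_1}$.

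Exchanging $N_1$ and $N_2$ gives the corresponding statements for $G(N)^-$ and $G(N_2)$ on $\tilde\zeta_N^{K(N)^-}$. By Lemma \ref{iwahori}, the two invariant spaces are isomorphic irreducible $G(N)^0$-modules. This completes the proof.
\end{proof}

\begin{proposition}\label{terminal}
If $Z=\cJ$, then $\cB(\zeta)$ is free in every degree.
\end{proposition}
\begin{proof}
Fix $N_0$ and consider its summands $N$. The irreducible characters of $G(N)$ over $\zeta_N$ are the products $\tilde\zeta_N\otimes\rho$ with $\rho\in\Irr\bar G(N)$ \cite[6.17]{Isa}. They are invariant under $\Aut N$, so they form a basis of the dual of $\cB(\zeta)_N$. Let $z_{N,\rho}$ be the dual basis.

Let $N=N_1\oplus N_2$ and $\chi=\tilde\zeta_N\otimes\rho$. By Lemma \ref{extend}, $e_{G^\pm}$ acts on $\chi$ as $e_{K^\pm}\otimes e_{\bar G^\pm}$. Hence
\[
\chi^{G^+}\cong(\tilde\zeta_{N_1}\otimes\tilde\zeta_{N_2})\otimes\rho^{\bar G^+}.
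\]
The map $e_{\bar G^-}:\rho^{\bar G^+}\to\rho^{\bar G^-}$ is bijective, by a theorem of Howlett and Lehrer \cite[Theorem 2.4]{HL}. Together with Lemma \ref{iwahori}, this shows that $\Omega=e_{G^+}e_{G^-}e_{G^+}$ is a positive definite $G^0$-endomorphism of $\chi^{G^+}$.

For $y\in\mathbb CG^0$ we have $\chi(\widehat G^-y\widehat G^+)=|G^-||G^+|\operatorname{tr}(y\Omega)$. It follows that the coefficient of $z_{N,\rho}$ in $z_{N_1,\rho_1}z_{N_2,\rho_2}$ is nonnegative. It is positive exactly when $\rho$ occurs in the Harish-Chandra induction of $\rho_1\otimes\rho_2$. By nonnegativity, the same description holds for products of any number of basis elements.

Under Harish-Chandra induction, the representations of the groups $GL_m(\mathbb F_P)$ form a tensor product of rings of symmetric functions, one for each cuspidal representation. The irreducible representations correspond to products of Schur functions \cite[\S9]{Zel}. Choose the following basis elements as generators:
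\begin{itemize}
\item the element $z_{P,1}$, for each inactive $P$;
\item the element corresponding to the elementary symmetric function of degree $i$, for each active $P$, each cuspidal representation over $\mathbb F_P$, and each $i\ge1$.
\end{itemize}
Products of elementary symmetric functions are unitriangular with respect to Schur functions in the dominance order \cite[I.6]{Mac}. So the monomials in these generators are triangular with respect to the $z_{N,\rho}$, with nonzero diagonal entries. They therefore form a basis in every degree that is a summand of $N_0$. This gives freeness in degree $N_0$.
\end{proof}

\subsection{Freeness}
We call a class of $GL_\infty(A)$ \emph{indecomposable} if it is nontrivial and is not the class of a block sum $g\oplus g'$ with $g,g'\ne1$.

\begin{theorem}\label{free}
For every finite ring $A$, the Farahat--Higman algebra of the groups $GL_n(A)$ is a polynomial ring over $\cR$. It has one generator for each indecomposable class.
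\end{theorem}
\begin{proof}
We first show that for every system and every object $N$, the algebra $\cB(\zeta)$ is free in degree $N$. We use induction on $|I(N,N)/Z(N,N)|$. We may restrict $\cC$ to the summands of powers of $N$, and then some power of $\cJ$ is zero.

If $Z=\cJ$, we apply Proposition \ref{terminal}. Otherwise, take the largest $k$ with $\cJ^k\not\subseteq Z$, and put $Y=Z+\cJ^k$. Then $Y^2\subseteq Z$ and $Y(N,N)\ne Z(N,N)$. In the system given by Proposition \ref{reduce}, each object $X=(N,\sigma)$ satisfies
\[
|I'(X,X)/Y(X,X)|<|I(N,N)/Z(N,N)|.
\]
By induction, $\cB(\zeta')$ is free in all these degrees $X$. Summing over them shows that $\cB(\zeta)$ is free in degree $N$.

The ring $A$ is a product of rings of prime power order, and $\cB$ is the tensor product of the corresponding algebras. Taking $Z=0$ for each factor shows that $\cB$ is a polynomial ring over $\mathbb Q$. By Theorem \ref{constant}, $\FH$ is a polynomial ring over $\cR$.

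Finally, the pairs $(N,1+x)$ form a Krull--Schmidt category, whose morphisms are the maps $f$ with $fx=x'f$. Its direct sum corresponds to the block sum of classes, and its isomorphism classes form a basis of $\cB$. Comparing Hilbert series shows that the number of generators of degree $N$ equals the number of indecomposable pairs $(N,u)$.
\end{proof}

\section{Stable Centres for Symplectic and Orthogonal Groups}

\begin{theorem}\label{notfree}
Let $R$ be a finite commutative local ring that is not a field and has odd residue characteristic. For the symplectic and the orthogonal groups over $R$, the algebra $\mathbb C\otimes\FH$ has zero divisors. In particular, $\FH$ is not a polynomial ring over $\cR$.
\end{theorem}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal, and choose $0\ne s\in\mathfrak m$ with $s\mathfrak m=0$. Put $\bar V=V_n/V_n\mathfrak m$. For $v,y\in\bar V$, write $v\otimes y$ for the operator $v\langle y,-\rangle$, and put $v\wedge y=v\otimes y-y\otimes v$. For operators $D,D'$ on $\bar V$, the element $1+sD$ of $GL(V_n)$ is well defined, and $(1+sD)(1+sD')=1+s(D+D')$.

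Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $a\in\mathbb F_q^\times$, define central elements
\[
T_a=\sum_{v\in\bar V}(1+sa\,v\otimes v)\qquad\text{and}\qquad
T_a=\sum_{v,y\in\bar V}\psi(a\langle v,v\rangle)\,(1+s\,v\wedge y)
\]
in the symplectic and orthogonal cases respectively. They are supported on elements $g$ with $\|g\|\le q^2$, and the coefficients of the elements $g\ne1$ do not depend on $n$. The coefficient of $1$ is $1$ in the first case. In the second it is $|\bar V|+q\sum_{v\ne0}\psi(a\langle v,v\rangle)$, which is a polynomial in $q^n$. So $T_a\in\mathbb C\otimes\FH$.

Let $a=\alpha^2+\beta^2$ be a nonsquare. In the sum defining $T_1^2$, substitute
\[
(v,v')\mapsto(\alpha v+\beta v',\ \alpha v'-\beta v),\qquad (y,y')\mapsto a^{-1}(\alpha y+\beta y',\ \alpha y'-\beta y).
\]
This multiplies $v\otimes v+v'\otimes v'$ and $\langle v,v\rangle+\langle v',v'\rangle$ by $a$, and it preserves $v\wedge y+v'\wedge y'$. Hence $T_1^2=T_a^2$, that is, $(T_1-T_a)(T_1+T_a)=0$.

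It remains to see that $T_a\ne\pm T_1$. In the symplectic case, the element $1+s\,v\otimes v$ with $v\ne0$ has coefficient $2$ in $T_1$ and $0$ in $T_a$.

In the orthogonal case, let $v,y$ span a plane $\Pi$ on which the form has rank one. The coefficient of $1+s\,v\wedge y$ in $T_a$ is $q\sum_{0\ne v'\in\Pi}\psi(a\langle v',v'\rangle)$. This equals $q(qg_a-1)$, where $g_a$ is a quadratic Gauss sum and $g_a=-g_1\ne0$. So this element has nonzero coefficient in both $T_1-T_a$ and $T_1+T_a$.
\end{proof}

\begin{thebibliography}{CMO2}
\bibitem[Bak]{Bak} A. Bak, \emph{K-theory of forms}, Ann. of Math. Studies 98, Princeton, 1981.
\bibitem[Boy]{Boy} M. Boyarchenko, Representations of unipotent groups over local fields and Gutkin's conjecture, \emph{Math. Res. Lett.} 18 (2011).
\bibitem[CMO1]{CMO1} T. Crisp, E. Meir and U. Onn, A variant of Harish-Chandra functors, arXiv:1607.04486.
\bibitem[CMO2]{CMO2} T. Crisp, E. Meir and U. Onn, An inductive approach to representations of general linear groups over compact discrete valuation rings, arXiv:2005.05553.
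\bibitem[Dat]{Dat} J.-F. Dat, Finitude pour les repr\'esentations lisses de groupes $p$-adiques, \emph{J. Inst. Math. Jussieu} 8 (2009).
\bibitem[FH]{FH} H. K. Farahat and G. Higman, The centres of symmetric group rings, \emph{Proc. Roy. Soc. London A} 250 (1959).
\bibitem[Fir]{Fir} U. A. First, Witt's extension theorem for quadratic spaces over semiperfect rings, \emph{J. Pure Appl. Algebra} 219 (2015); arXiv:1408.0522.
\bibitem[HH]{HH} N. Harman and S. Hopkins, Quantum integer-valued polynomials, \emph{J. Algebraic Combin.} 45 (2017).
\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, \emph{J. Algebra} 165 (1994).
\bibitem[Hon]{Hon} T. Honold, Characterization of finite Frobenius rings, \emph{Arch. Math.} 76 (2001).
\bibitem[IK]{IK} V. Ivanov and S. Kerov, The algebra of conjugacy classes in symmetric groups and partial permutations, \emph{J. Math. Sci.} 107 (2001).
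\bibitem[Isa]{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem[KR]{KR} A. S. Kannan and C. Ryba, Stable centres II: finite classical groups, arXiv:2112.01467.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[M\'el]{Mel} P.-L. M\'eliot, Partial isomorphisms over finite fields, arXiv:1303.4313.
\bibitem[\"Ozd]{Ozd} S. \"Ozden, Stability of the centers of the symplectic group rings $\mathbb Z[Sp_{2n}(q)]$, arXiv:1812.04720.
\bibitem[Sco]{Sco} L. L. Scott, Matrices and cohomology, \emph{Ann. of Math.} 105 (1977).
\bibitem[Ste]{Ste} R. Steinberg, Generators, relations and coverings of algebraic groups, II, \emph{J. Algebra} 71 (1981).
\bibitem[Wal]{Wall} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963).
\bibitem[Woo]{Woo} J. A. Wood, Duality for modules over finite rings and applications to coding theory, \emph{Amer. J. Math.} 121 (1999).
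\bibitem[WW]{WW} J. Wan and W. Wang, Stability of the centers of group algebras of $GL_n(q)$, arXiv:1805.08796.
\bibitem[WZ]{WZ} J. Wan and L. Zhou, Stability of the centers of group algebras of general affine groups $GA_n(q)$, arXiv:2506.05652.
\bibitem[Zel]{Zel} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.
\end{thebibliography}

\end{document}
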